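\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}

\title[Almost-additivity without separation]{Almost-additivity of analytic capacity and Cauchy independence without separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that analytic capacity is almost additive on arbitrary subsets of disjoint discs centered on a chord-arc curve. This answers a question of Eiderman, Reznikov and Volberg, who needed the discs to be separated. If the curve has constant $A$ and the discs overlap at most $N$ times, the loss is of order at most $NA^{3/2}$, and this is sharp. More generally, for an arbitrary family of continua we find the best constant of almost additivity up to an absolute factor. It is governed by a weighted Hilbert matrix. We also remove the separation from the same authors' criterion for Cauchy independence of measures, and obtain the sharp bound for the norm in that criterion.
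\end{abstract}

\maketitle

\section{Introduction}\label{int}

Eiderman, Reznikov and Volberg \cite{ERV} studied when analytic capacity adds up over a family of sets, and when boundedness of the Cauchy operator passes from a family of measures to its sum. In both problems they required the pieces to lie in separated discs. We remove this requirement and find the sharp order of the constants.

\subsection{Almost additivity of analytic capacity}

For a compact set $F\subset\C$, the {\it analytic capacity} $\g(F)$ is the largest value of $\lim_{z\to\infty}|zf(z)|$ among functions $f$ that are analytic off $F$, bounded by $1$, and zero at infinity. For other sets one takes the supremum over compact subsets. We write $P\lesssim Q$ if $P\le CQ$, and $P\asymp Q$ if $P\lesssim Q\lesssim P$. Constants are absolute unless we say otherwise, and families are finite or countable.

Tolsa \cite{T3} proved that $\g(\bigcup F_j)\lesssim\sum\g(F_j)$. A recent preprint of Sarkar \cite{S}, which we do not use, gives the constant $1$ for compact sets. The opposite inequality can fail. The $n$-th generation $Q_n$ of the corner $1/4$-Cantor set in $[0,1]^2$ consists of $4^n$ squares of side $4^{-n}$, and yet \cite{MTV}
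\begin{equation}\label{cantor}
\g(Q_n)\asymp n^{-1/2}.
\end{equation}

A curve is {\it chord-arc} with constant $A_0$ if the length of each subarc is at most $A_0$ times the distance between its endpoints. Let $D_j$ be discs centered on such a curve, and suppose that the concentric dilates $\la D_j$ are disjoint for some $\la>1$. Answering a question of Shirokov, \cite[Theorem 1.1]{ERV} shows that $\g(\bigcup E_j)\ge c(\la,A_0)\sum\g(E_j)$ for all compact $E_j\subset D_j$. The case $\la=1$ is left open in \cite[Section 7]{ERV}, even for the real line. Our first theorem settles it. Below, $D(x,r)$ is an open disc and $\HH^1$ is one-dimensional Hausdorff measure.

\begin{theorem}\label{curve}
Let $A\ge1$, and let $\Gamma$ be a closed connected set such that
\begin{equation}\label{reg}
\HH^1(\Gamma\cap D(x,r))\le Ar,\qquad x\in\C,\ r>0.
\end{equation}
Let $D_j$ be closed discs centered on $\Gamma$, with no point interior to more than $N$ of them. Then for all compact sets $E_j\subset D_j$,
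$$
\g\big(\bigcup E_j\big)\ge \frac{c}{NA^{3/2}}\sum_j\g(E_j),
$$
where $c>0$ is an absolute constant.
\end{theorem}

A chord-arc curve satisfies \eqref{reg} with $A=2A_0$. The factor $NA^{3/2}$ is sharp in both parameters, already for chord-arc curves (Example \ref{ex1}).

One would like to dispense with the curve and the discs altogether, and to know exactly which families have this property. Let $G_j$ be compact sets with diameters $d_j>0$, and fix any points $x_j\in G_j$. Denote by $\Lambda\le\infty$ the least constant such that
$$
\sum_j\g(E_j)\le\Lambda\,\g\big(\bigcup E_j\big)\quad\text{for all compact }E_j\subset G_j.
$$
Define the {\it crowding number} of the family by
$$
K=\sup_{x\in\C,\ r>0}\#\{j:\ G_j\cap\overline D(x,r)\ne\emptyset,\ d_j\ge r\}.
$$
For discs whose interiors overlap at most $N$ times we have $K\le16N$. This follows by comparing areas, since each disc counted contains a disc of radius $r/2$ inside $\overline D(x,2r)$. Finally, for nonnegative weights $m=(m_j)$, let $H(m)$ be the matrix with entries
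$$
H_{jk}=\frac{\sqrt{m_jm_k}}{x_k-x_j}\quad\text{if }|x_j-x_k|\ge\frac{d_j+d_k}2,\qquad H_{jk}=0\quad\text{otherwise},
$$
and let $\|H(m)\|$ be its norm on $\ell^2$.

\begin{theorem}\label{char}
For every family of compact sets $G_j$ as above,
$$
K+\Lambda\asymp K+\|H(g)\|,\qquad g_j=\g(G_j).
$$
If the sets $G_j$ are connected, then
$$
\Lambda\asymp K+\|H(d)\|,\qquad d=(d_j).
$$
\end{theorem}

Nothing is assumed here about the position of the sets, and they may overlap. For discs $\overline D(x_j,r_j)$ with disjoint interiors, the theorem says that almost additivity holds if and only if
$$
\Big|\sum_{j\ne k}\frac{u_j\overline{u_k}}{x_j-x_k}\Big|\le C\sum_j\frac{|u_j|^2}{r_j}
$$
for all finitely supported sequences $u$. When the $x_j$ are real, this is the weighted Hilbert inequality of Montgomery and Vaughan \cite{MoV}. The matrix $1/(x_j-x_k)$ was used by Melnikov \cite{Me} to study the capacity of a union of small equal discs.

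Even when almost additivity fails, the capacity of the union is determined by the capacities of the pieces.

\begin{corollary}\label{repl}
If $E_j,F_j\subset G_j$ are compact and $\g(E_j)\le\g(F_j)$ for all $j$, then $\g(\bigcup E_j)\lesssim K\g(\bigcup F_j)$. In particular, if the sets $E_j$ lie in discs with centers $x_j$ and disjoint interiors, then
$$
\g\big(\bigcup E_j\big)\asymp\g\Big(\bigcup\overline D\big(x_j,\g(E_j)\big)\Big).
$$
\end{corollary}

\subsection{Cauchy independence of families of measures}

All measures are nonnegative and have no atoms. For a locally finite measure $\mu$ put
$$
\cC^\e_\mu f(x)=\int_{|y-x|>\e}\frac{f(y)\,d\mu(y)}{y-x},\qquad
[\mu]=\sup_{\e>0}\|\cC_\mu^\e\|_{L^2(\mu)\to L^2(\mu)}.
$$
For other measures put $[\mu]=\infty$. Following \cite{ERV}, measures $\mu_j$ with $[\mu_j]\le1$ are called {\it Cauchy independent} if $[\sum\mu_j]<\infty$.

The main result on independence in \cite{ERV}, Theorem 1.3 there, is that condition \eqref{mainc} below characterizes independence of extremal measures in $\la$-separated discs, $\la>1$. We prove this for $\la=1$, with a sharp estimate.

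\begin{theorem}\label{main}
Let $D_j$ be closed discs with disjoint interiors, and let $a>0$. Let $\mu_j$ be measures on compact sets $E_j\subset D_j$, with $[\mu_j]\le1$ and $\|\mu_j\|\ge a\g(E_j)$. Put $\mu=\sum\mu_j$ and $E=\bigcup E_j$. The family $\{\mu_j\}$ is Cauchy independent if and only if, for some $C_0\ge1$,
\begin{equation}\label{mainc}
\mu(B)\le C_0\,\g(B\cap E)\quad\text{for all open discs }B.
\end{equation}
In that case $[\mu]\le C(a)\,C_0^{3/2}$.
\end{theorem}

This gives the corresponding extension of \cite[Theorem 1.4]{ERV}.

\begin{corollary}\label{main2}
Let $D_j$, $E_j$, $E$ be as in Theorem \ref{main}. Suppose that $\sum_j\g(B\cap E_j)\le C_0\g(B\cap E)$ for all open discs $B$, with $C_0\ge1$. Then $[\sum\mu_j]\lesssim C_0^{3/2}$ for any measures $\mu_j$ on $E_j$ with $[\mu_j]\le1$.
\end{corollary}

Without extremality, \eqref{mainc} does not imply independence \cite[Example 5.2]{ERV}. The next criterion needs no extremality, and all the results above rest on it.

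\begin{theorem}\label{matrix}
Let $\mu_j$ be measures on compact sets $G_j$, with $[\mu_j]\le1$ and $\|\mu_j\|=m_j$. Then
$$
K+\Big[\sum\mu_j\Big]\asymp K+\|H(m)\|.
$$
\end{theorem}

{\bf Remarks.}
1. The exponent $3/2$ in Theorem \ref{main} cannot be lowered, even for separated discs (Example \ref{ex2}). Theorems \ref{curve} and \ref{main} both fail if one assumes only that the discs $\la D_j$ are disjoint for some $\la<1$ (Example \ref{ex3}). Thus $\la\ge1$ is the full range.

2. For separated discs, Nazarov, Tolsa and Volberg \cite{NToV} showed that independence depends only on the masses $m_j$; see \cite[Theorem 3.1]{ERV}. This is the closest predecessor of Theorem \ref{matrix}. Without separation, a set interacts with much smaller sets that accumulate near it. We bound this interaction by a multiple of $[\mu]^{1/2}$ and absorb it.

3. The power $3/2$ comes from Lemma \ref{ML}, a quantitative form of the good-$\la$ method with big pieces, which is due to David \cite{D1} and, for non-doubling measures, to Tolsa \cite[Chapter 2]{T4}. For Lipschitz graphs, the sharp growth of the norm of the Cauchy operator was found by Murai \cite{Mu} and David \cite{D2}.
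\smallskip

Section \ref{known} lists the results we quote, and Section \ref{big} contains the big pieces lemma. We prove Theorem \ref{matrix} in Section \ref{pmatrix}, the results on almost additivity in Section \ref{padd}, and Theorem \ref{main} with its corollary in Section \ref{pmain}. The examples are in Section \ref{ex}, and Section \ref{q} states two questions.

\section{Notation and known facts}\label{known}

Put $\Theta(\mu)=\sup_{x,r}\mu(D(x,r))/r$, and
$$
\cC^*_\mu f(x)=\sup_{\e>0}|\cC^\e_\mu f(x)|,\qquad M_\mu f(x)=\sup_{r>0}\frac1r\int_{D(x,r)}|f|\,d\mu .
$$
Let $c(x,y,z)$ be the reciprocal of the radius of the circle through $x,y,z$. It is $0$ if the points are collinear or two of them coincide. The curvature potential and the curvature \cite{Me} of $\mu$ are
$$
c^2_\mu(x)=\iint c(x,y,z)^2\,d\mu(y)\,d\mu(z),\qquad c^2(\mu)=\int c^2_\mu\,d\mu .
$$
By Fatou's lemma, $c^2_\mu$ is lower semicontinuous.

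Clearly $[t\mu]=t[\mu]$, and $[\nu]\le[\mu]$ if $\nu\le\mu$. Arc length $\sigma$ on a circle has $[\sigma]\lesssim1$. The capacity of a disc is its radius, $\g(F)\le\HH^1(F)$, and $\g(F)\ge\frac14\diam F$ if $F$ is a continuum \cite{G}. The maximal theorem for centered discs gives
\begin{equation}\label{max}
\|M_\mu f\|_{L^p(\mu)}\le C(p)\,\Theta(\mu)\|f\|_{L^p(\mu)},\qquad1<p<\infty.
\end{equation}

We use four deeper results, stated in homogeneous form. All of them can also be found in \cite{T4}.

\smallskip
(A) (Tolsa \cite{T1,T3}.) For compact $F$,
$$
\g(F)\asymp\sup\{\|\mu\|:\ \supp\mu\subset F,\ [\mu]\le1\}.
$$
We call a measure {\it extremal} for $F$ if it is admissible here and has at least half of the supremal mass. It follows that $\g$ is countably semiadditive on Borel sets, and that
\begin{equation}\label{cap}
\mu(F)\lesssim[\mu]\,\g(F)\quad\text{for Borel sets }F,\text{ if }[\mu]<\infty.
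\end{equation}

(B) (The $T(1)$ theorem \cite{T1,NTrV1}.) With the supremum over closed discs of positive measure,
$$
[\mu]\lesssim\Theta(\mu)+\sup_B\big(c^2(\mu|B)/\mu(B)\big)^{1/2}.
$$

(C) (Nazarov, Treil and Volberg \cite{NTrV2}.) $\|\cC_\mu^*f\|_{L^2(\mu)}\lesssim[\mu]\,\|f\|_{L^2(\mu)}$.

\smallskip
(D) (Tolsa's dual description of $\g_+$ \cite{T2}, with $\g\asymp\g_+$ \cite{T3}.) For a finite measure $\eta$ and $t>0$,
$$
\g\big(\{x\in\C:\ c^2_\eta(x)>t^2\}\big)\lesssim\|\eta\|/t.
$$

The following standard lemma lets us consider only small $\e$.

\begin{lemma}\label{small}
Let $\ell=\liminf_{\e\to0}\|\cC^\e_\mu\|_{L^2(\mu)\to L^2(\mu)}$. Then $\Theta(\mu)\le2\ell$ and $[\mu]\lesssim\ell$.
\end{lemma}

\begin{proof}
Let $B=D(z,r)$. Integrate the identity $1=\frac{y-z}{y-x}-\frac{x-z}{y-x}$ against $\mu\times\mu$ over $\{x,y\in B:|x-y|>\e\}$, and let $\e\to0$. Since $\mu$ has no atoms, we get $\mu(B)^2\le2r\ell\mu(B)$.

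For a finite measure $\eta$, the Melnikov--Verdera identity \cite{MeV} reads
$$
\|\cC^\e_\eta1\|^2_{L^2(\eta)}=\tfrac16c^2_\e(\eta)+O(\Theta(\eta)^2\|\eta\|),
$$
where $c_\e^2$ counts only triples with mutual distances above $\e$. Taking $\eta=\mu|B$ gives $c^2(\mu|B)\lesssim\ell^2\mu(B)$ for every disc $B$. Now apply (B).
\end{proof}

\section{Big pieces with a sharp bound}\label{big}

The hypothesis of the next lemma says that removing a set of small capacity always leaves a definite part of the measure near $B$.

\begin{lemma}[Main Lemma]\label{ML}
Let $T,\kappa\ge1$. Suppose that
\begin{equation}\label{stable}
\mu(B)\le T\big(\g(V)+\mu(\kappa B\setminus V)\big)
\end{equation}
for all open discs $B$ and all open sets $V$. Then $[\mu]\le C(\kappa)T^{3/2}$.
\end{lemma}

We need a version of \cite[Lemma 2.4]{T1} in which the error is added to the squared potential.

\begin{lemma}\label{move}
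If $\Theta(\eta)\le\theta$ and $|x-x'|\le5r$, then
$$
c^2_\eta(x)\le c^2_\eta(x')+c^2_{\eta|D(x,r)}(x)+C_1\theta^2
$$
with an absolute constant $C_1$.
\end{lemma}

\begin{proof}
For a pair $(y,z)$, let $u$ be the smaller and $v$ the larger of $|x-y|$ and $|x-z|$. We have $c(x,y,z)\le2/v$ and $\int_{|x-z|\ge s}|x-z|^{-2}d\eta(z)\le2\theta/s$. The pairs with $v<r$ give the second term. The pairs with $v\ge r$ and $u<10r$ give at most $C\theta r\cdot\theta/r$.

Now let $u\ge10r$ and $y\ne z$, and let $L$ be the line through $y$ and $z$. For $w\in[x,x']$, the formula
$$
c(w,y,z)=\frac{2\dist(w,L)}{|w-y|\,|w-z|}
$$
shows that $c(\cdot,y,z)$ is at most $C/v$ and has Lipschitz constant at most $C/(uv)$ on this segment. Hence $|c(x,y,z)^2-c(x',y,z)^2|\lesssim r/(uv^2)$. Integrating first in the farther point, we bound the total difference by $C\theta r\int_{|x-y|\ge r}|x-y|^{-2}d\eta(y)\lesssim\theta^2$.
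\end{proof}

\begin{proof}[Proof of Lemma \ref{ML}]
Constants in this proof may depend on $\kappa$. The choice $V=\kappa B$ gives $\Theta(\mu)\le\theta:=\kappa T$. Fix a closed disc $B_0$ of radius $r_0$, and put
$$
U=c^2_{\mu|B_0},\qquad\Omega_t=\{x\in\C:U(x)>t\},\qquad t_0=(C_1+4)\theta^2.
$$
Since $U(x)\le4\theta^2r_0^2/\dist(x,B_0)^2$, the open sets $\Omega_t$, $t>0$, are bounded.

\smallskip
{\bf Step 1.} We show that $\mu(\Omega_{t_0})\lesssim\mu(B_0)$. Let $W=\Omega_{\theta^2}\cap\partial B_0$. By \eqref{cap} and (D),
$$
\HH^1(W)\lesssim\g(W)\lesssim\mu(B_0)/\theta.
$$
Take $x\in\Omega_{t_0}\setminus B_0$. Then $\delta:=\dist(x,B_0)<r_0$. By Lemma \ref{move} with $r=\delta$, the arc of $\partial B_0$ of length $\delta$ centered at the point nearest to $x$ lies in $W$. So $\dist(x,I)\le\HH^1(I)$ for some component $I$ of $W$. Therefore $\mu(\Omega_{t_0}\setminus B_0)\lesssim\theta\sum_I\HH^1(I)\lesssim\mu(B_0)$.

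\smallskip
{\bf Step 2.} We find $P=P(\kappa)$ and $s\lesssim T^2$ such that
\begin{equation}\label{goodl}
\mu(\Omega_{t+s})\le\Big(1-\frac1{4PT}\Big)\mu(\Omega_t),\qquad t>0.
\end{equation}
Take a Whitney cover of $\Omega_t$ by discs $B_i=D(z_i,\rho_i)$, where $4\kappa\rho_i=\dist(z_i,\C\setminus\Omega_t)$, such that the discs $2\kappa B_i$ overlap at most $P$ times. Call $i$ {\it good} if $\mu(2\kappa B_i)\le2P\mu(B_i)$. Since $\sum\mu(2\kappa B_i)\le P\mu(\Omega_t)$, the measures of the other discs $B_i$ add up to at most $\mu(\Omega_t)/2$. Thus $\sum_{i\text{ good}}\mu(B_i)\ge\mu(\Omega_t)/2$.

For good $i$ consider the open set $V_i=\{c^2_{\mu|2\kappa B_i}>b^2T^2\}$. If $b=b(\kappa)$ is large, (D) gives $\g(V_i)\le\mu(B_i)/(2T)$. Then \eqref{stable} gives
$$
\mu(\kappa B_i\setminus V_i)\ge\mu(B_i)/(2T).
$$
Every $x\in\kappa B_i\setminus V_i$ is within $5\kappa\rho_i$ of a point outside $\Omega_t$, and $D(x,\kappa\rho_i)\subset2\kappa B_i$. By Lemma \ref{move}, $U(x)\le t+s$ with $s=b^2T^2+C_1\theta^2$. Summing over good $i$, we get $P\mu(\Omega_t\setminus\Omega_{t+s})\ge\mu(\Omega_t)/(4T)$, which is \eqref{goodl}.

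\smallskip
The two steps yield
\begin{align*}
c^2(\mu|B_0)&\le t_0\mu(B_0)+s\sum_{k\ge0}\mu(\Omega_{t_0+ks})\\
&\le t_0\mu(B_0)+4PTs\,\mu(\Omega_{t_0})\lesssim T^3\mu(B_0),
\end{align*}
and (B) completes the proof.
\end{proof}

We record two consequences. The first is known; see \cite{T4} and \cite[Proposition 3.1]{NToV}.

\begin{corollary}\label{two}
{\rm(a)} If $\mu(F)\le t\g(F)$ for all compact $F$, then $[\mu]\lesssim t$.

{\rm(b)} $[\sum\mu_j]\lesssim\sum[\mu_j]$.

{\rm(c)} If $[\mu]$ and $[\nu]$ are finite, then
$$
\|\cC^*_\mu f+M_\mu f\|_{L^2(\nu)}\lesssim\sqrt{[\mu][\nu]}\,\|f\|_{L^2(\mu)}.
$$
\end{corollary}

\begin{proof}
In (a), the measure $\mu/t$ satisfies \eqref{stable} with $T=\kappa=1$. Part (b) follows from (a) and \eqref{cap}. The inequality in (c) is unchanged when $\mu$ or $\nu$ is multiplied by a positive number, so assume that $[\mu]=[\nu]=1$. Then $[\mu+\nu]\lesssim1$. Write $\mu=h\cdot(\mu+\nu)$ with $0\le h\le1$, and apply (C) and \eqref{max} to $fh\in L^2(\mu+\nu)$.
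\end{proof}

The second is David's theorem \cite{D1} with an explicit constant. We claim no novelty for the exponent here; compare \cite{Mu} and Jones's curvature estimate for measures on curves, presented in \cite{T4}.

\begin{corollary}\label{arc}
If $\Gamma$ is as in Theorem \ref{curve}, then $[\HH^1|\Gamma]\lesssim A^{3/2}$.
\end{corollary}

\begin{proof}
Let an open disc $B$ of radius $r$ meet $\Gamma$, and put $\rho=\min(r,\diam\Gamma)$. Then $\Gamma\cap3B$ contains a continuum $\Gamma'$ of diameter at least $\rho$. For open $V$,
$$
\HH^1(\Gamma\cap B)\le A\rho\le4A\g(\Gamma')\lesssim A\big(\g(V)+\HH^1(\Gamma'\setminus V)\big).
$$
So \eqref{stable} holds with $\kappa=3$ and $T=CA$.
\end{proof}

{\bf Remark.} A theorem of Nazarov and Volberg, quoted in \cite[Theorem 3.9]{ERV}, says that $[\HH^1|L]<\infty$ if $L$ is compact and $\HH^1(L\cap B)\le C_0\g(L\cap B)$ for all discs $B$. The same use of semiadditivity gives it with the bound $[\HH^1|L]\lesssim C_0^{3/2}$.

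\section{Proof of Theorem \ref{matrix}}\label{pmatrix}

We may assume that $K<\infty$ and that all $m_j>0$. We may also assume that the family is finite, since $[\sum\mu_j]$ and $\|H(m)\|$ are the suprema of the same quantities over finite subfamilies. Put
$$
\mu=\sum\mu_j,\qquad H=H(m),\qquad X=K+\|H\|.
$$
By Corollary \ref{two}(b), $[\mu]<\infty$. The disc $\Delta_j=\overline D(x_j,d_j)$ contains $G_j$, so $m_j\le2d_j$ by Lemma \ref{small}. Let $\omega_j$ be the multiple of area measure on $\Delta_j$ with mass $m_j$, and let $\omega=\sum\omega_j$. Call a pair $(j,k)$ {\it far} if $|x_j-x_k|\ge(d_j+d_k)/2$, and {\it near} otherwise.

\subsection{Growth} Define
$$
\vartheta=\sup_{x,r}\frac1r\sum_{j\in J(x,r)}m_j,\qquad J(x,r)=\{j:\ |x_j-x|\le r,\ d_j\le r\}.
$$

\begin{lemma}\label{growth}
$\Theta(\mu)+\Theta(\omega)\lesssim K+\vartheta\lesssim X$.
\end{lemma}

\begin{proof}
Let $B=D(x,r)$. The indices with $d_j\le r$ contribute at most $2r\vartheta$ to each of $\mu(B)$ and $\omega(B)$. The others contribute at most $2rK$ to $\mu(B)$. For $n\ge1$, the indices with $2^{n-1}r<d_j\le2^nr$ contribute at most $4^{1-n}\cdot2^{n+1}r\vartheta$ to $\omega(B)$. This proves the first inequality.

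Now let $J=J(x,r)$ and $m_J=\sum_{j\in J}m_j$. The sum of $m_jm_k$ over far pairs in $J$ equals
$$
\sum_{j,k\in J}H_{jk}\sqrt{m_jm_k}\,\big((x_k-x)-(x_j-x)\big)\le2r\|H\|m_J.
$$
In a near pair with $d_k\le d_j$ we have $|x_j-x_k|<d_j$. For fixed $k$ and $s$, at most $CK$ such indices $j$ have $s<d_j\le2s$, because $D(x_k,2s)$ is covered by $C$ discs of radius $s$. Each of them has $m_j\le4s$. Summing over $s=r/2,r/4,\dots$, we see that the near pairs contribute at most $CKrm_J$. Hence $m_J^2\lesssim Xrm_J$, and so $\vartheta\lesssim X$.
\end{proof}

\subsection{The long-range part} Let $\tau_j$ stand for either $\mu_j$ or $\omega_j$, and put $\tau=\sum\tau_j$. Since the supports may overlap, we work in $\cL_\tau=\bigoplus_jL^2(\tau_j)$. A kernel $\phi_{jk}(x,y)$ acts on $f=(f_k)\in\cL_\tau$ by
$$
(\Phi f)_j(x)=\sum_k\int\phi_{jk}(x,y)f_k(y)\,d\tau_k(y).
$$
The transpose $\Phi^t$, with kernel $\phi_{kj}(y,x)$, has the same norm. We can write $\sum f_k\tau_k=\hat f\tau$, where $\hat f=\sum f_k\,d\tau_k/d\tau$. The map $f\mapsto\hat f$ is adjoint to the diagonal isometric embedding of $L^2(\tau)$ in $\cL_\tau$. Hence $\|\hat f\|_{L^2(\tau)}\le\|f\|$, and the kernel of $\cC^\e_\tau$ defines operators of equal norm on $L^2(\tau)$ and on $\cL_\tau$.

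Let $S_\tau$ be the operator with kernel $\chi_{\{|x-y|>\max(d_j,d_k)\}}/(y-x)$.

\begin{lemma}\label{long}
$\big|\,\|S_\tau\|-\|H\|\,\big|\lesssim\Theta(\tau)$.
\end{lemma}

\begin{proof}
Consider the kernel equal to $1/(x_k-x_j)$ for far pairs and to $0$ for near pairs. It is constant in $x$ and $y$, and its operator has norm $\|H\|$. We compare it with the kernel of $S_\tau$.

Let $x\in\Delta_j$, $y\in\Delta_k$, and $\rho=\max(d_j,d_k)$. If $|x_j-x_k|\le10\rho$, both kernels are at most $2/\rho$ in modulus. Otherwise neither is cut off, and they differ by at most $C\rho/|x-y|^2$. In both cases the difference is bounded by a constant times
$$
\frac{d_j}{(d_j+|x-y|)^2}+\frac{d_k}{(d_k+|x-y|)^2}.
$$
Applied to $f\ge0$, the first term gives at most $CM_\tau\hat f(x)$. The second term is its transpose. Now use \eqref{max}.
\end{proof}

\subsection{The smoothed measure}

\begin{lemma}\label{smooth}
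$[\omega]\lesssim X$.
\end{lemma}

\begin{proof}
Put $\theta=\Theta(\omega)$. For $\e<\min d_j$, the kernel of $\cC^\e_\omega-S_\omega$ is dominated by the sum of $\chi_{\{|x-y|\le d_j\}}/|x-y|$ and its transpose. By Lemmas \ref{small}, \ref{growth} and \ref{long}, it suffices to prove for $0\le f\in L^2(\omega)$ that
$$
\sum_j\int I_j^2\,d\omega_j\lesssim\theta^2\|f\|^2_{L^2(\omega)},\quad\text{where } I_j(x)=\int_{|x-y|\le d_j}\frac{f(y)\,d\omega(y)}{|x-y|}.
$$
We have $\int_{|x-y|\le d_j}|x-y|^{-3/4}d\omega(y)\lesssim\theta d_j^{1/4}$. So for $x\in\Delta_j$, H\"older's inequality gives
$$
I_j(x)^2\lesssim\theta^{2/3}d_j^{1/6}\Big(\int_{2\Delta_j}\frac{f(y)^{3/2}}{|x-y|^{9/8}}\,d\omega(y)\Big)^{4/3}.
$$
For every $y$, the mean of $|x-y|^{-3/2}$ over $x\in\Delta_j$ is at most $Cd_j^{-3/2}$. By Minkowski's inequality in $L^{4/3}(\omega_j)$,
$$
\int I_j^2\,d\omega_j\lesssim\theta^{2/3}m_j\Big(\frac1{d_j}\int_{2\Delta_j}f^{3/2}d\omega\Big)^{4/3}
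\lesssim\theta^{2/3}\int\big(M_\omega(f^{3/2})\big)^{4/3}d\omega_j.
$$
Sum over $j$ and apply \eqref{max} with $p=4/3$.
\end{proof}

\subsection{The short-range part and absorption} Let $\e<\min d_j$. Let $R$ and $L$ be the operators on $\cL_\mu$ with kernels
$$
\frac{\chi_{\{|x-y|>d_j\}}}{y-x}\qquad\text{and}\qquad\frac{\chi_{\{\e<|x-y|\le\min(d_j,d_k)\}}}{y-x}.
$$
Comparing the cutoffs, we see that
\begin{equation}\label{split}
\cC^\e_\mu+S_\mu=R-R^t+L.
\end{equation}

\begin{lemma}\label{short}
$\|R\|\lesssim\min\big([\mu],\sqrt{[\mu][\omega]}\big)$ and $\|L\|\lesssim\sqrt{K[\mu]}$.
\end{lemma}

\begin{proof}
We have $(Rf)_j=\cC_\mu^{d_j}\hat f$, so $\|R\|\lesssim[\mu]$ by (C). Next, for $x,x'\in\Delta_j$,
$$
|\cC_\mu^{d_j}\hat f(x)-\cC_\mu^{4d_j}\hat f(x')|\lesssim M_\mu\hat f(x'),
$$
because the two kernels differ by at most $Cd_j/(d_j+|x'-y|)^2$. The measures $\mu_j$ and $\omega_j$ live on $\Delta_j$ and have the same mass. Therefore
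$$
\int|(Rf)_j|^2d\mu_j\lesssim\int(\cC^*_\mu\hat f+M_\mu\hat f)^2d\omega_j.
$$
Summing over $j$ and using Corollary \ref{two}(c), we get $\|R\|\lesssim\sqrt{[\mu][\omega]}$.

Number the sets so that $d_1\ge d_2\ge\dots$, and let $L_1$ be the part of $L$ with $k\le j$. Then
$$
(L_1f)_j(x)=\sum_{k\le j}\big(\cC^\e_{\mu_k}f_k(x)-\cC^{d_j}_{\mu_k}f_k(x)\big).
$$
For $x\in G_j$, the $k$-th term vanishes unless $G_k$ meets $\overline D(x,d_j)$. Since $d_k\ge d_j$, at most $K$ terms are nonzero. By the Cauchy--Schwarz inequality and Corollary \ref{two}(c),
$$
\|L_1f\|^2\le4K\sum_k\int(\cC^*_{\mu_k}f_k)^2\,d\mu\lesssim K[\mu]\sum_k\|f_k\|^2_{L^2(\mu_k)}.
$$
The same bound holds for the part with $k<j$. The part with $k>j$ is minus the transpose of that one.
\end{proof}

Now \eqref{split}, Lemma \ref{small} and Lemmas \ref{growth}--\ref{short} give
$$
[\mu]\lesssim X+\sqrt{[\mu]X}.
$$
Since $[\mu]$ is finite, $[\mu]\lesssim X$. In the other direction, Lemma \ref{long}, \eqref{split} and Lemma \ref{short} give
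$$
\|H\|\lesssim\Theta(\mu)+\|S_\mu\|\lesssim[\mu]+\sqrt{K[\mu]}\lesssim K+[\mu].
$$
Theorem \ref{matrix} is proved. \qed

\smallskip
Decreasing the weights multiplies $H(m)$ on both sides by a diagonal contraction. Hence
\begin{equation}\label{mono}
\|H(m)\|\le t\|H(m')\|\quad\text{if }m_j\le tm_j'\text{ for all }j.
\end{equation}
Applying Theorem \ref{matrix} twice, we obtain a comparison principle.

\begin{corollary}\label{comp}
Let $\mu_j,\nu_j$ be measures on $G_j$ with $[\mu_j],[\nu_j]\le1$ and $\|\mu_j\|\le t\|\nu_j\|$, where $t\ge1$. Then $[\sum\mu_j]\lesssim t\,(K+[\sum\nu_j])$.
\end{corollary}

\section{Proof of Theorems \ref{curve}, \ref{char} and Corollary \ref{repl}}\label{padd}

\begin{lemma}\label{equiv}
For any family of compact sets $G_j$ we have $\Lambda\asymp\sup[\sum\mu_j]$, where the supremum is over measures $\mu_j$ on $G_j$ with $[\mu_j]\le1$.
\end{lemma}

\begin{proof}
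Write $\mu=\sum\mu_j$. If $\mu_j$ is extremal for $E_j\subset G_j$, then \eqref{cap} gives $\sum\g(E_j)\lesssim\mu(\bigcup E_j)\lesssim[\mu]\g(\bigcup E_j)$. Conversely, for any admissible $\mu_j$ and any compact $F$ we have $\mu(F)\lesssim\sum\g(F\cap G_j)\le\Lambda\g(F)$. So $[\mu]\lesssim\Lambda$ by Corollary \ref{two}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
The measures in Lemma \ref{equiv} have $\|\mu_j\|\lesssim g_j$, and the extremal ones have $\|\mu_j\|\asymp g_j$. So the first assertion follows from Theorem \ref{matrix} and \eqref{mono}.

If the sets are connected, then $g_j\asymp d_j$, and it remains to show that $K\lesssim\Lambda$. Suppose that $n$ sets with $d_j\ge r$ meet $\overline D(x,r)$. Each contains a continuum $E_j\subset\overline D(x,2r)$ of diameter at least $r$. Hence $nr/4\le2r\Lambda$, and $K\le8\Lambda$.
\end{proof}

\begin{lemma}\label{model}
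If a measure $\sigma$ satisfies $d_j\le b\,\sigma(G_j)$ for all $j$, then $\Lambda\lesssim K(1+b[\sigma])$.
\end{lemma}

\begin{proof}
Assume that $K$ and $[\sigma]$ are finite, and put $\nu_j=[\sigma]^{-1}\sigma|G_j$. No point belongs to more than $K$ sets $G_j$, so $[\sum\nu_j]\le K$. The measures in Lemma \ref{equiv} satisfy $\|\mu_j\|\le2d_j\le2b[\sigma]\|\nu_j\|$. Apply Corollary \ref{comp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curve}]
At most $N$ discs contain $\Gamma$ in their interior, and they contribute at most $N\g(\bigcup E_j)$ to the sum. For each of the other discs, connectedness of $\Gamma$ gives $\HH^1(\Gamma\cap D_j)\ge\frac12\diam D_j$. Apply Lemma \ref{model} to these discs, with $\sigma=\HH^1|\Gamma$, $b=2$ and $K\le16N$, and use Corollary \ref{arc}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{repl}]
Let $\nu$ be extremal for a compact set $Z\subset\bigcup E_j$, and let $\nu_j$ be its restriction to $E_j\setminus\bigcup_{k<j}E_k$. By \eqref{cap}, $\|\nu_j\|\lesssim\g(E_j)\le\g(F_j)$. So there are measures $\mu_j$ on $F_j$ with $[\mu_j]\le1$ and $\|\mu_j\|=c\|\nu_j\|$, where $c\in(0,1]$ is absolute. Corollary \ref{comp} gives $[\sum\mu_j]\lesssim K$. By \eqref{cap} again, $\g(Z)\lesssim\sum\|\mu_j\|\lesssim K\g(\bigcup F_j)$.
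\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{main2}}\label{pmain}

The necessity of \eqref{mainc} follows from \eqref{cap}, as in \cite{ERV}. For the sufficiency there is a difficulty specific to $\la=1$. The mass $\mu(B)$ may come from small discs, while the capacity $\g(B\cap E)$ comes from a large neighbouring set $E_j$ whose own measure $\mu_j$ lies far from $B$. We deal with this by adding a measure on each circle $\partial D_j$.

\subsection{A measure on the boundary circle}

\begin{lemma}\label{bdry}
Let $F$ be a compact subset of a closed disc $D$. There is a measure $\xi$ on $\partial D$ such that $[\xi]\lesssim1$, $\|\xi\|\lesssim\g(F)$, and
$$
\g(F\cap B)\lesssim\xi(30B)\quad\text{for every open disc $B$ that meets }\partial D.
$$
\end{lemma}

\begin{proof}
Let $D$ be the unit disc. For a closed dyadic arc $I$ of length $|I|=2\pi2^{-n}$, $n\ge0$, consider the box
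$$
S(I)=\{t\zeta:\ \zeta\in I,\ 1-2^{-n}\le t\le1\}.
$$
Its diameter is comparable to $|I|$. A disc of radius $r\le\diam S(I)$ centered in $S(I)$ contains a part of $S(I)$ of area at least $cr^2$. Boxes over non-overlapping arcs have disjoint interiors, so their crowding number is bounded by an absolute constant. By Lemma \ref{model} with $\sigma=\HH^1|\partial D$, such boxes have $\Lambda\lesssim1$.

Let $\beta(I)$ be the supremum of $\sum\g(F\cap S(J))$ over finite families of non-overlapping dyadic arcs $J\subset I$. If $I',I''$ are the halves of $I$, then
$$
\g(F\cap S(I))\le\beta(I)\le C_2|I|,\qquad\beta(I')+\beta(I'')\le\beta(I).
$$
By the previous paragraph, $\beta(\partial D)\lesssim\g(F)$.

We choose numbers $\xi(I)\in[\beta(I),C_2|I|]$ by induction, starting from $\xi(\partial D)=\beta(\partial D)$. Since
$$
\beta(I')+\beta(I'')\le\xi(I)\le C_2|I'|+C_2|I''|,
$$
we can split $\xi(I)=\xi(I')+\xi(I'')$ with both terms in their prescribed ranges. These numbers define a measure $\xi\le C_2\HH^1|\partial D$, which has the first two properties.

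Let $B$ have radius $r$ and meet $\partial D$. If $r\ge1/10$, then $30B\supset D$ and $\xi(30B)\ge\g(F)$. Otherwise choose $n$ with $2r\le2^{-n}<4r$. Then $B\cap D$ is covered by at most two boxes of generation $n$ whose arcs lie in $30B$. The last property follows from semiadditivity.
\end{proof}

\subsection{Sufficiency of the condition \eqref{mainc}}

Constants here may depend on $a$. Let $\xi_j$ be given by Lemma \ref{bdry} for $E_j\subset D_j$, so that $\|\xi_j\|\lesssim\|\mu_j\|$. Put $\wt\mu=\sum(\mu_j+\xi_j)$. Fix an open disc $B$ of radius $r$ and an open set $V$, and let
$$
q=\g(V)+\wt\mu(90B\setminus V).
$$
We prove that $\wt\mu(B)\lesssim C_0q$. The Main Lemma then gives $[\mu]\le[\wt\mu]\lesssim C_0^{3/2}$. Observe first that, by \eqref{cap},
\begin{equation}\label{piece}
\eta(90B)\lesssim q\quad\text{whenever }\eta\le\wt\mu\text{ and }[\eta]\lesssim1.
\end{equation}

At most $16$ discs $D_j$ of radius greater than $r$ meet $B$. By \eqref{piece}, they contribute at most $Cq$ to $\wt\mu(B)$. If no other disc meets $B$, we are done. Otherwise, the other discs that meet $B$ lie in $3B$, and they contribute at most
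$$
C\mu(3B)\le CC_0\,\g(3B\cap E).
$$
It remains to show that $\g(3B\cap E)\lesssim q$ when $3B$ contains one of the discs. By semiadditivity we may treat large and small discs separately.

At most $16$ discs $D_j$ of radius greater than $3r$ meet $3B$. None of them contains $3B$, because $3B$ contains another disc of the family and the interiors are disjoint. So $3B$ meets $\partial D_j$ for each of them. By Lemma \ref{bdry} and \eqref{piece},
$$
\g(3B\cap E_j)\lesssim\xi_j(90B)\lesssim q.
$$

The remaining discs that meet $3B$ lie in $9B$. Let $J$ be the set of their indices, and let $\nu$ be extremal for a compact set $Z\subset\bigcup_{j\in J}E_j$. Split $\nu=\sum_{j\in J}\nu_j$ with $\nu_j$ on $E_j$. Then $\|\nu_j\|\lesssim\g(E_j)\lesssim\|\mu_j\|$. Hence there are $t_j\in[0,1]$ and $c=c(a)\in(0,1]$ such that $t_j\|\mu_j\|=c\|\nu_j\|$. By Corollary \ref{comp}, the measure $\eta=\sum_{j\in J}t_j\mu_j$ has $[\eta]\lesssim1$. Thus $\g(Z)\lesssim\eta(9B)\lesssim q$ by \eqref{piece}. Theorem \ref{main} is proved. \qed

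\begin{proof}[Proof of Corollary \ref{main2}]
We use the reduction from \cite[Section 4]{ERV}. Let $\nu_j$ be extremal for $E_j$, and put $\mu_j'=c(\mu_j+\nu_j)$. For a small absolute $c$ we have $[\mu_j']\le1$ and $\mu_j'(B)\le\g(B\cap E_j)$, while $\|\mu_j'\|\gtrsim\g(E_j)$. So Theorem \ref{main} applies to the measures $\mu_j'$, and $\sum\mu_j\le c^{-1}\sum\mu_j'$.
\end{proof}

\section{Examples}\label{ex}

The idea of passing a graph through a rotated Cantor set comes from David \cite{D2}.

\begin{example}\label{ex1}
For each $n\ge1$ there are a chord-arc curve $\Gamma$ with constant $17n$ and disjoint closed discs $D_j$ centered on $\Gamma$, such that $\sum\g(D_j)=n/10$ and $\g(\bigcup D_j)\lesssim n^{-1/2}$.
\end{example}

Repeating each disc $N$ times shows that the factor $NA^{3/2}$ in Theorem \ref{curve} is sharp.

\begin{proof}
Put $h=4^{-n}$. Let $e_k(x)$ be the $k$-th digit of $x\in[0,1)$ in base $4$, and let $\varphi$ take the values $0,-2,1,-1$ at $0,1,2,3$. Define
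$$
f(x)=\sum_{k=1}^n4^{-k}\varphi(e_k(x)),\qquad w(x)=n\dist\big(x,\tfrac hn\mathbb Z\big).
$$
Let $\Gamma$ be the closure of the graph of $f+w$, completed by vertical segments at the jumps. It is a simple polygonal arc.

Consider a subarc with endpoints $p,p'$ whose projection to $\R$ is an interval $I$ of length $s>0$. If $4^{-k}\le s$, the jumps of the $k$-th term of $f$ on $I$ have total size at most $6s$. All the terms with $4^{-k}>s$ together have at most one point of discontinuity in $I$. Also $|w'|\le n$. So, apart from at most one vertical piece, the subarc has length at most $s+ns+6ns\le8ns$. That vertical piece then has length at most $|p-p'|+8ns$. The total is at most $17n|p-p'|$. Subarcs with $s=0$ are segments, so $\Gamma$ is chord-arc with constant $17n$.

Let $p_l=lh+if(lh)$ for $0\le l<4^n$, and let $\delta=h/(10n)$. The $4^nn^2$ points
\begin{equation}\label{points}
p_l+\frac{uh}n+\frac{vh}{2n^2}+i\,\frac{vh}{2n},\qquad u=0,\dots,n-1,\quad v=1,\dots,n,
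\end{equation}
lie on $\Gamma$ at mutual distances at least $5\delta$. Let $D_j$ be the closed discs of radius $\delta$ about them. Their radii add up to $n/10$, and they lie in $\bigcup_lD(p_l,2h)$.

The lower left corners of the squares of $Q_n$ are the points $3\sum_{k=1}^n4^{-k}(\alpha_k+i\beta_k)$ with $\alpha_k,\beta_k\in\{0,1\}$. For $\alpha,\beta\in\{0,1\}$ we have
$$
(1-2i)(\alpha+i\beta)=e+i\varphi(e),\qquad e=\alpha+2\beta.
$$
So multiplication by $(1-2i)/3$ takes these corners to the points $p_l$. Therefore $\bigcup_lD(p_l,2h)$ is covered by a bounded number of translates of $\frac{1-2i}3Q_n$. By \eqref{cantor}, its capacity is at most $Cn^{-1/2}$.
\end{proof}

\begin{example}\label{ex2}
For each $n\ge1$ there is a family as in Theorem \ref{main}, with absolute $a$ and with disjoint discs $2D_j$, such that \eqref{mainc} holds with $C_0\lesssim n$, while $[\mu]\gtrsim n^{3/2}$.
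\end{example}

\begin{proof}
Extend the set \eqref{points} to a maximal subset $\{x_j\}$ of $\Gamma$ with mutual distances at least $5\delta$. Put $E_j=D_j=\overline D(x_j,\delta)$ and $\mu_j=c\HH^1|\partial D_j$, where the absolute constant $c$ makes $[\mu_j]=1$. Applying \eqref{cap} to the union of the discs of Example \ref{ex1}, we get $[\mu]\gtrsim n^{3/2}$. Each $D_j$ contains an arc of $\Gamma$ of length $\delta$, so $\Theta(\mu)\lesssim n$ and $\|\mu\|\lesssim n$.

We claim that
\begin{equation}\label{dens}
\g(E\cap D(x,s))\gtrsim s,\qquad x\in E,\ 0<s\le1.
\end{equation}
Let $x\in D_j$. For $s\le20\delta$ it is enough to use $D_j$ itself. For larger $s$, take a subarc of $\Gamma$ in $\overline D(x_j,s/4)$ of diameter at least $s/4$. By maximality, it is covered by the discs $5D_k$ that meet it. The corresponding discs $D_k$ lie in $D(x,s)$, and since their radii are equal, a bounded number of translates of their union covers the subarc. Semiadditivity gives \eqref{dens}.

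Let $B$ be an open disc, and put $s(x)=\dist(x,\partial B)$ for $x\in E\cap B$. If some $s(x)\ge1$, then $\mu(B)\lesssim n\lesssim n\g(E\cap B)$. Otherwise let $B_x$ be the closed disc of radius $2s(x)$ centered at a point of $\partial B$ nearest to $x$. Note that $D(x,s(x))\subset B\cap B_x$. By Vitali's lemma there are disjoint discs $B_{y_i}$ whose fivefold dilates cover $E\cap B$. By \eqref{dens} and Theorem \ref{curve} for the circle $\partial B$,
\[
\mu(B)\lesssim n\sum_is(y_i)\lesssim n\sum_i\g(E\cap B\cap B_{y_i})\lesssim n\,\g(E\cap B).\qedhere
\]
\end{proof}

\begin{example}\label{ex3}
Let $0<\la<1$. The estimates of Theorems \ref{curve} and \ref{main} fail if the only assumption on overlaps is that the discs $\la D_j$ are disjoint. The estimate of Theorem \ref{main} also fails for discs that overlap at most twice.
\end{example}

\begin{proof}
Let $0<t<(1-\la)/(1+\la)$. The discs $D_j=\overline D(t^j,t^j)$, $1\le j\le n$, are nested and centered on $\R$, while the discs $\la D_j$ are disjoint. With $E_j=D_n$ for all $j$, we have $\sum\g(E_j)=n\g(\bigcup E_j)$.

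For Theorem \ref{main} we adapt \cite[Example 5.1]{ERV}. Let $D_1,\dots,D_{4^n}$ be inscribed in the squares of $Q_n$, and choose a disc $D_0$ with $Q_n\subset D_0\setminus\la D_0$. Put $E_j=D_j$ and $\mu_j=c\HH^1|\partial D_j$ for $j\ge0$. Then $\Theta(\mu)\lesssim1$ and $E=D_0$, so $\mu(B)\lesssim\diam(B\cap D_0)\lesssim\g(B\cap E)$. But $[\mu]\gtrsim\sqrt n$ by \eqref{cap} and \eqref{cantor}.
\end{proof}

{\bf Remark.} For $\la>1$, almost additivity holds for discs that merely intersect the real line \cite[Theorem 2.1]{ERV}. That version does not extend to $\la=1$. The Ford discs, with centers $p/q+i/(2q^2)$ and radii $1/(2q^2)$ for reduced fractions $p/q\in[0,1]$, touch $\R$ and have disjoint interiors. Their union is bounded, and the sum of their radii is infinite.

\section{Questions on the remaining cases}\label{q}

Our estimates are sharp only up to absolute factors. What is the largest $c$ such that $\g(\bigcup E_j)\ge c\sum\g(E_j)$ whenever the sets $E_j$ lie in disjoint discs centered on $\R$? Theorem \ref{curve} shows that $c>0$. Long chains of equal, almost tangent discs show that $c\le1/2$.

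For disconnected sets $G_j$, the constant $\Lambda$ can be finite while $K=\infty$. Lemma \ref{equiv} still identifies almost additivity with Cauchy independence in this case, but Theorem \ref{char} gives no information. Is there an explicit criterion for such families?

\end{document}
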